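# A short proof of the measurable Livšic theorem on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Shi proved that, under a spectral gap hypothesis, a measurable solution of the cohomological equation for a diagonalizable translation on $G/\Gamma$ is square integrable and smooth. We give a short proof from one finite-difference identity and the Poincaré inequality that expresses the spectral gap. Beyond basic measure theory and Lie theory, it uses only the textbook interior regularity theorem for elliptic operators. It applies to any connected Lie group. An appendix shortens the proof of Shi's accompanying central limit theorem.

## 1. Introduction

### The theorem

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, let $\Gamma$ be a lattice, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. All functions are real valued. For measurable $f$, write $\|f\|\in[0,\infty]$ for its $L^2(\mu)$ norm and $f\circ g$ for the function $x\mapsto f(gx)$. Each $v\in\mathfrak g$ defines a vector field on $X$ by
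$$vf(x)=\frac{d}{dt}\Big|_{t=0}f(\exp(tv)x).$$
Let $\mathcal W$ be the space of smooth functions $\psi$ such that $v_1\cdots v_k\psi\in L^2$ for all $k\ge0$ and all $v_i\in\mathfrak g$. It contains $C_c^\infty(X)+\mathbb R$.

Fix $a\in G$ such that $\operatorname{Ad}(a)$ is diagonalizable over $\mathbb R$ with positive eigenvalues. Let $H$ be the group generated by the horospherical subgroups
$$G^\pm=\{g\in G: a^{\mp n}ga^{\pm n}\to1\text{ as }n\to\infty\}.$$
The action of $H$ has a *spectral gap* if there are a probability measure $\omega$ on $H$ and a number $\rho<1$ such that
$$\Big\|\int_H f\circ h^{-1}\,d\omega(h)\Big\|\le\rho\|f\|\qquad\text{for all }f\in L^2\text{ with }\mu(f)=0.\tag{SG}$$

**Theorem 1.** *Assume (SG). Let $\psi\in\mathcal W$, and let $\varphi:X\to\mathbb R$ be measurable with*
$$\varphi\circ a-\varphi=\psi\quad\text{almost everywhere.}\tag{1}$$
*Then $\varphi\in L^2(\mu)$, and $\varphi$ agrees almost everywhere with a smooth function.*

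Shi's main theorem [S1, Theorem 1.1] is the case where $G$ is semisimple with finite center, $a=a_1$ for an $\operatorname{Ad}$-diagonalizable one-parameter subgroup $\{a_t\}$, and $\psi\in C_c^\infty(X)+\mathbb R$. Our $H$ is denoted $G_a'$ there. As in [S1], $X$ may be noncompact, $G$ may have compact factors, $\Gamma$ may be reducible, and $H$ may be a proper subgroup of $G$.

### Previous work

For Anosov systems, the regularity of solutions of (1) is due to Livšic [Li] and to de la Llave, Marco and Moriyón [LMM]. Wilkinson [Wi] treated accessible partially hyperbolic systems, which covers Shi's theorem when $X$ is compact and $H=G$. Gorodnik and Spatzier [GS] treated ergodic automorphisms of nilmanifolds, using exponential mixing and a method of Fisher, Kalinin and Spatzier [FKS].

Following Katok and Spatzier [KS], Wang [Wa] constructed smooth solutions with tame estimates when the distributional obstructions vanish. That work concerns higher-rank semisimple groups without compact factors and certain semidirect products. It uses exponential decay of matrix coefficients, and it does not start from a merely measurable solution.

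Shi's proof, the only one I know in the generality of [S1], has three parts.

1. Holonomies and Lebesgue density points, following [ASV] and [Wi], give regularity along $H$-orbits.
2. Exponential mixing of all orders, proved with the help of quantitative nonescape of mass, is combined with the central limit theorem of Björklund and Gorodnik [BG1] to give $\varphi\in L^2$.
3. Exponential mixing, distributions on central leaves and Fourier estimates give smoothness in the central directions. Journé's theorem [J] then combines the directions.

### What is new

The new point is that one a priori estimate,
$$\|\varphi-\mu(\varphi)\|\le C\max_w\|w\psi\|,$$
does the work of both parts 2 and 3. Here $w$ runs over a basis of the stable and unstable directions. The estimate follows directly from (SG), even when $\varphi$ is only measurable. Applied to $\varphi$, it gives square integrability. Applied to finite differences of $\varphi$ in a central direction, it gives all derivatives in that direction.

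We never restrict $\varphi$ to a leaf, so part 1 reduces to summing a geometric series. The proof uses no mixing, decay of matrix coefficients, limit theorem, ergodic theorem, density points or Journé lemma. Semisimplicity of $G$ and the support condition on $\psi$ also become unnecessary.

The individual devices are classical. The geometric series is the contraction argument of Livšic and Mautner. Truncation in a Poincaré inequality and the method of difference quotients are standard. The use of elliptic operators to combine directions goes back at least to Goodman [Go], and appears in this subject in [LMM] and [Wa].

## 2. Proof of Theorem 1

Fix a basis $B$ of $\mathfrak g$ consisting of eigenvectors of $\operatorname{Ad}(a)$. Let $B'\subset B$ consist of those whose eigenvalue is not $1$. The groups $G^+$ and $G^-$ are the connected Lie subgroups whose Lie algebras are spanned by the basis vectors with eigenvalue $>1$ and $<1$, respectively. Hence $H$ is generated by the compact symmetric set
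$$K=\{1\}\cup\{\exp(tw):w\in B',\ |t|\le1\}.$$

For $v\in\mathfrak g$, put $\Delta_vf=f\circ\exp(v)-f$, and let $\Delta_v^k$ be the $k$-th iterate of this operator. Throughout, $k\ge1$. We use three elementary facts.

**(a)** Since $g\exp(v)=\exp(\operatorname{Ad}(g)v)\,g$, we have
$$\Delta_v(f\circ g)=(\Delta_{\operatorname{Ad}(g)v}f)\circ g.$$
Likewise $v(f\circ g)=((\operatorname{Ad}(g)v)f)\circ g$ for smooth $f$. In particular, $\mathcal W$ is invariant under translations.

**(b)** For smooth $f$, the fundamental theorem of calculus gives
$$\Delta_{tv}^kf=t^k\int_{[0,1]^k}(v^kf)\circ g_s\,ds,\qquad g_s=\exp\big((s_1+\dots+s_k)tv\big).$$
Thus $\|\Delta_{tv}^kf\|\le|t|^k\|v^kf\|$.

**(c)** For measurable $f$, we have $\Delta_v^kf\to0$ in measure as $v\to0$. Indeed, continuity of translation in $L^2$, applied to $\arctan f$, shows that $f\circ g\to f$ in measure as $g\to1$.

Suppose that $\operatorname{Ad}(a)v=\lambda v$. Applying $\Delta_{tv}^k$ to (1) and using (a) gives the identity on which the proof rests:
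$$(\Delta_{\lambda tv}^k\varphi)\circ a-\Delta_{tv}^k\varphi=\Delta_{tv}^k\psi.\tag{2}$$
For each $t$, it holds almost everywhere.

### Step 1. Stable and unstable directions

*If $v\in B'$ has eigenvalue $\lambda$, then*
$$\|\Delta_{tv}^k\varphi\|\le\frac{|t|^k\,\|v^k\psi\|}{|1-\lambda^k|}\qquad(t\in\mathbb R).\tag{3}$$

For $n\in\mathbb Z$, put $R_n=(\Delta_{\lambda^ntv}^k\varphi)\circ a^n$. By (2) with $\lambda^nt$ in place of $t$, and by (b),
$$\|R_{n+1}-R_n\|=\|\Delta_{\lambda^ntv}^k\psi\|\le\lambda^{kn}|t|^k\|v^k\psi\|.$$
Let $n\to+\infty$ if $\lambda<1$, and let $n\to-\infty$ if $\lambda>1$. Summing the geometric series bounds $\|R_0-R_n\|$ by the right side of (3). By (c) and the invariance of $\mu$, we have $R_n\to0$ in measure, hence almost everywhere along a subsequence. Fatou's lemma gives (3).

### Step 2. The a priori estimate

For measurable $f$, put $D(f)=\sup_{g\in K}\|f\circ g-f\|$.

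*There is a constant $C_0$ such that every measurable $f$ with $D(f)<\infty$ lies in $L^2$ and satisfies*
$$\|f-\mu(f)\|\le C_0D(f).\tag{4}$$

The sets $K^m$ increase to $H$, so we may choose $m$ with $\omega(H\setminus K^m)\le(1-\rho)/4$. For $h\in K^m$, the triangle inequality gives $\|f-f\circ h^{-1}\|\le mD(f)$. If $f\in L^2$ and $\mu(f)=0$, then (SG) gives
$$(1-\rho)\|f\|\le\int_H\|f-f\circ h^{-1}\|\,d\omega(h)\le mD(f)+\frac{1-\rho}{2}\|f\|.$$
This proves (4) for $f\in L^2$, with $C_0=2m/(1-\rho)$.

For general $f$, let $f^{(N)}=\max(-N,\min(f,N))$. Truncation is $1$-Lipschitz, so $D(f^{(N)})\le D(f)$. Therefore
$$\iint|f^{(N)}(x)-f^{(N)}(y)|^2\,d\mu(x)\,d\mu(y)=2\|f^{(N)}-\mu(f^{(N)})\|^2\le2C_0^2D(f)^2.$$
By Fatou's lemma and Fubini's theorem, $f-f(y)\in L^2$ for some $y$. Thus $f\in L^2$, and the first case applies.

Now (3) with $k=1$ bounds $D(\varphi)$. Combining this with (4), we obtain a constant $C$ such that, *for every $\psi\in\mathcal W$ and every measurable solution $\varphi$ of* (1),
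$$\varphi\in L^2\qquad\text{and}\qquad\|\varphi-\mu(\varphi)\|\le C\max_{w\in B'}\|w\psi\|.\tag{5}$$

### Step 3. Central directions

Let $v\in B\setminus B'$, so that $\lambda=1$. Then (2) says that $\Delta_{tv}^k\varphi$ is itself a solution of the cohomological equation, with right side $\Delta_{tv}^k\psi\in\mathcal W$. This solution has mean zero, because $\varphi\in L^2$ and $\mu$ is invariant. Apply (5) to it, and then use (b) and (a):
$$\|\Delta_{tv}^k\varphi\|\le C\max_{w\in B'}\|w\Delta_{tv}^k\psi\|\le C|t|^k\max_{w\in B'}\ \sup_{s\in[0,1]^k}\big\|(\operatorname{Ad}(g_s)w)\,v^k\psi\big\|.$$
For $|t|\le1$, the vectors $\operatorname{Ad}(g_s)w$ stay in a bounded subset of $\mathfrak g$. Since $\psi\in\mathcal W$, the right side is $O(|t|^k)$. Together with (3), this proves that
$$\|\Delta_{tv}^k\varphi\|=O(|t|^k)\quad\text{as }t\to0,\qquad\text{for every }v\in B\text{ and }k\ge1.\tag{6}$$

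### Step 4. Smoothness

Let $v\in B$ and $\eta\in C_c^\infty(X)$. By (b) and the invariance of $\mu$,
$$\int\varphi\,(-v)^k\eta\,d\mu=\lim_{t\to0}t^{-k}\int\varphi\,\Delta_{-tv}^k\eta\,d\mu=\lim_{t\to0}t^{-k}\int(\Delta_{tv}^k\varphi)\,\eta\,d\mu.$$
By (6), this is $O(\|\eta\|)$. Hence the distributional derivative $v^k\varphi$ lies in $L^2$.

The interior regularity theorem [Fo, Chapter 6] states: *if $P$ is an elliptic operator of order $m$ with smooth coefficients, and $u$ is a distribution with $Pu\in L^2_{\rm loc}$, then $u$ lies in the Sobolev space $W^{m,2}_{\rm loc}$.*

The operator $P_k=\sum_{v\in B}v^{2k}$ is elliptic, because $B$ spans every tangent space of $X$ and the principal symbol is $\pm\sum_{v\in B}\xi(v)^{2k}$. We have shown that $P_k\varphi\in L^2$. Thus $\varphi\in W^{2k,2}_{\rm loc}$ for every $k$. By the local Sobolev embedding theorem, $\varphi$ agrees almost everywhere with a smooth function. $\blacksquare$

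## Appendix. The central limit theorem

The proof above does not depend on this appendix. Here we give short proofs of the other results in the introduction of [S1], starting from the correlation estimate that [S1] takes from [S2].

Let $\{a_t\}$ be an $\operatorname{Ad}$-diagonalizable one-parameter subgroup, let $a=a_1$, and let $\mathcal A=C_c^\infty(X)+\mathbb R$. Write $\|F\|_{C^\ell}$ for the largest supremum norm of a derivative of $F$ of order at most $\ell$ along $B$. Consider the following property of a probability measure $\nu$ on $X$.

**(M)** There are $\delta>0$, $\ell\ge1$ and constants $M_k$ such that the following holds. Whenever $F_1,\dots,F_k\in\mathcal A$ satisfy $|F_i|\le1$, and $0\le u\le t_k$, and $t_1,\dots,t_{k-1}\in[0,u]$,
$$\Big|\nu\Big(\prod_{i\le k}F_i\circ a_{t_i}\Big)-\mu(F_k)\,\nu\Big(\prod_{i<k}F_i\circ a_{t_i}\Big)\Big|\le M_k\max_i\|F_i\|_{C^\ell}\,e^{-\delta(t_k-u)}.$$

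The measures in [S1, Theorem 1.3] are smooth compactly supported measures on horospherical orbits. Under the expanding cone condition and the standing spectral gap assumption of [S1], they satisfy (M) by [S2, Theorem 4.5], which is restated as [S1, Theorem 2.2]. The norm used there is bounded by a multiple of our $C^\ell$ norm, and the spectral gap assumed there is (SG). So the next result yields Theorems 1.3, 1.4 and 1.6 of [S1].

**Theorem 2.** *Suppose that $\nu$ satisfies (M). Let $f\in\mathcal A$ with $\mu(f)=0$. Put $f_t=f\circ a_t$, $S_t=\int_0^tf_s\,ds$ and $c(r)=\mu(ff_r)$.*

1. *The integral $\sigma=2\int_0^\infty c(r)\,dr$ converges, and $\sigma\ge0$. Under $\nu$, the variables $S_t/\sqrt t$ converge in law to the centered normal distribution of variance $\sigma$.*
2. *We have $\sigma=0$ if and only if there is $\varphi\in L^2(\mu)$ such that, for each $s>0$, $S_s=\varphi\circ a_s-\varphi$ holds $\mu$-almost everywhere.*
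3. *If $\sigma=0$ and (SG) holds, then $\mu'(f)=0$ for every $\{a_t\}$-invariant probability measure $\mu'$.*

Shi computes the moments by a sum over ordered partitions. A special case was proved earlier using cumulants in [BG2]. We instead differentiate the moments in $t$ and separate the recent past from the distant past, in the spirit of Stein's method. The argument for part 2 is the classical one associated with Leonov.

*Proof.* By scaling, assume $|f|\le1$. By (a) and the product rule, $\|ff_r\|_{C^\ell}=O(e^{\kappa r})$ for some $\kappa>0$ and all $r\ge0$. Write $S_u^j$ as a $j$-fold integral and apply (M) with last function $f$ or $ff_r$. For fixed $j\ge0$, and for $0\le u\le s$ and $r\ge0$, this gives
$$\nu(S_u^jf_s)=O\big(u^je^{-\delta(s-u)}\big),\tag{7}$$
$$\nu(S_u^jf_sf_{s+r})=c(r)\,\nu(S_u^j)+O\big(u^je^{\kappa r-\delta(s-u)}\big).\tag{8}$$
In particular, $c(r)=\lim_{s\to\infty}\nu(f_sf_{s+r})$. So (M) with $k=2$ gives $c(r)=O(e^{-\delta r})$. It follows that the integral defining $\sigma$ converges and that
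$$\|S_t\|^2=2\int_0^t(t-r)c(r)\,dr=\sigma t+O(1).\tag{9}$$
Hence $\sigma\ge0$.

*Part 1.* The moments of the normal law of variance $\sigma$ are given by $\gamma_0=1$, $\gamma_1=0$ and $\gamma_n=(n-1)\sigma\gamma_{n-2}$. Put $m_n(t)=\nu(S_t^n)$. By the method of moments, it suffices to prove
$$m_n(t)=(\gamma_n+o(1))\,t^{n/2}\qquad(t\to\infty).\tag{10}$$
This is trivial for $n=0$, and for $n=1$ it follows from (7) with $j=0$. Let $n\ge2$, and assume (10) for all smaller indices. For large $t$, set
$$L=\frac{n\log t}{\delta},\qquad u=t-L-\frac{\kappa L+n\log t}{\delta}=t-O(\log t).$$
We have $m_n'(t)=n\,\nu(S_t^{n-1}f_t)$. Applying the fundamental theorem of calculus to $y\mapsto S_y^{n-1}$ on $[t-L,t]$ gives
$$m_n'(t)=n\,\nu(S_{t-L}^{n-1}f_t)+n(n-1)\int_0^L\nu(S_{t-r}^{n-2}f_{t-r}f_t)\,dr.$$
The first term is $O(1/t)$ by (7).

In the integral, replace $S_{t-r}$ by $S_u$. For $n=2$ this changes nothing. For $n\ge3$ and $0\le r\le L$,
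$$\nu\big(|S_{t-r}^{n-2}-S_u^{n-2}|\big)\le(n-2)\int_u^t\nu\big(|S_y|^{n-3}\big)\,dy=O\big(t^{(n-3)/2}\log t\big).$$
The last bound follows from Hölder's inequality and (10) for whichever of $n-3$ and $n-2$ is even.

Now apply (8) with $j=n-2$ and $s=t-r$. Its error is $O(t^{-2})$ by the choice of $u$. Therefore
$$\begin{aligned}m_n'(t)&=n(n-1)\,m_{n-2}(u)\int_0^Lc(r)\,dr+O\big(t^{(n-3)/2}\log^2t\big)\\&=\Big(\frac n2\gamma_n+o(1)\Big)t^{n/2-1}.\end{aligned}$$
Integrating proves (10).

*Part 2.* If $\varphi$ exists, then $\|S_t\|\le2\|\varphi\|$, so $\sigma=0$ by (9). Conversely, suppose $\sigma=0$. By (9), the functions $S_t$ are bounded in $L^2$, and so are the averages $\varphi_T=-\frac1T\int_0^TS_t\,dt$. Since $S_t\circ a_s=S_{t+s}-S_s$,
$$\varphi_T\circ a_s-\varphi_T=S_s-\frac1T\int_0^s(S_{T+t}-S_t)\,dt.$$
The right side tends to $S_s$ in $L^2$ as $T\to\infty$. Take $\varphi$ to be a weak limit of $\varphi_T$ along a sequence $T\to\infty$.

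*Part 3.* Since $S_1\in\mathcal A$, Theorem 1 allows us to take the function $\varphi$ of part 2 continuous. Then $S_1=\varphi\circ a-\varphi$ everywhere, because $\mu$ has full support. With truncations as in Step 2, the functions $\varphi^{(N)}\circ a-\varphi^{(N)}$ have $\mu'$-integral zero. They are bounded in absolute value by $|S_1|\le1$ and converge pointwise to $S_1$. Hence $\mu'(f)=\mu'(S_1)=0$. $\blacksquare$

## References

[ASV] A. Avila, J. Santamaria and M. Viana, *Holonomy invariance: rough regularity and applications to Lyapunov exponents*, Astérisque 358 (2013).

[BG1] M. Björklund and A. Gorodnik, *Central limit theorems for group actions which are exponentially mixing of all orders*, J. Anal. Math. 141 (2020).

[BG2] M. Björklund and A. Gorodnik, *Central limit theorems for Diophantine approximants*, Math. Ann. 374 (2019).

[FKS] D. Fisher, B. Kalinin and R. Spatzier, *Global rigidity of higher rank Anosov actions on tori and nilmanifolds*, J. Amer. Math. Soc. 26 (2013).

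[Fo] G. B. Folland, *Introduction to Partial Differential Equations*, 2nd ed., Princeton University Press, 1995.

[Go] R. Goodman, *Analytic and entire vectors for representations of Lie groups*, Trans. Amer. Math. Soc. 143 (1969), 55–76.

[GS] A. Gorodnik and R. Spatzier, *Exponential mixing of nilmanifold automorphisms*, J. Anal. Math. 123 (2014); arXiv:1210.2271.

[J] J.-L. Journé, *A regularity lemma for functions of several variables*, Rev. Mat. Iberoamericana 4 (1988), 187–193.

[KS] A. Katok and R. Spatzier, *First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity*, Publ. Math. IHÉS 79 (1994).

[Li] A. N. Livšic, *Cohomology of dynamical systems*, Math. USSR-Izv. 6 (1972).

[LMM] R. de la Llave, J. M. Marco and R. Moriyón, *Canonical perturbation theory of Anosov systems and regularity results for the Livšic cohomology equation*, Ann. of Math. 123 (1986).

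[S1] R. Shi, *Central limit theorem and cohomological equation on homogeneous spaces*, arXiv:1812.03627.

[S2] R. Shi, *Expanding cone and applications to homogeneous dynamics*, arXiv:1510.05256.

[Wa] Z. J. Wang, *Cocycle rigidity of abelian partially hyperbolic actions*, arXiv:1703.05879.

[Wi] A. Wilkinson, *The cohomological equation for partially hyperbolic diffeomorphisms*, Astérisque 358 (2013).
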